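\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prb}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\link}{\operatorname{link}}
\newcommand{\rel}{\operatorname{rel}}
\title{The Kesten--Stigum Threshold for Community Detection\\ on Euclidean Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Abbe, Baccelli and Sankararaman proved that weak recovery in the planted partition random connection model has a critical intensity $0<\lambda_c<\infty$ in every dimension $d\ge2$. We locate this intensity. Let $K$ be the integral of the $\chi^2$-information carried by a pair of nodes, so that $\lambda K=1$ is the Kesten--Stigum condition. We give a linear-time algorithm that succeeds when $\lambda K\ge1+C\Delta^c$, where $\Delta\le1$ measures short loops and $c,C$ are absolute constants. It follows that $\lambda_cK$ lies between two absolute constants for all connection functions and all $d\ge2$, and tends to $1$ in the weak-signal limit. We also prove that $\lambda_cK\to1$ in the spread-out limit of any bounded-range model. This requires a new impossibility result, because information percolation is not sharp in that limit.
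\end{abstract}

\section{Introduction}

In the sparse stochastic block model (SBM) with two symmetric communities, weak recovery is possible exactly above the Kesten--Stigum threshold \cite{Mas,MNS15,MNS18}. Abbe, Baccelli and Sankararaman \cite{ABS} studied a spatial counterpart and proved that it has a non-trivial phase transition. They asked where the transition lies, and whether efficient algorithms reach it. We answer both questions up to an absolute constant factor in general, and up to a factor $1+o(1)$ in several natural limits.

\medskip
\textbf{Model Overview} - The nodes form a Poisson process of intensity $\lambda$ in $\R^d$, and each carries a hidden sign. Two nodes at distance $r$ are joined with probability $f_{in}(r)$ if their signs agree and $f_{out}(r)$ otherwise. One sees the graph and the locations in a large box, and tries to guess the signs better than chance.

\medskip
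\textbf{Main Results and Technical Contributions} - Two examples show the improvement. First take $f_{in}=a\mathbf 1_{[0,1]}$ and $f_{out}=b\mathbf 1_{[0,1]}$ with $a\downarrow b\in(0,1)$. The lower bound of \cite{ABS} on $\lambda_c$ has order $(a-b)^{-1}$, which information percolation \cite{PW} raises to $(a-b)^{-2}$. The analysis of the common-neighbor algorithm in \cite{ABS} needs $\lambda$ of order at least $(a-b)^{-4}$. With $\nu_d$ the volume of the unit ball, we obtain
\[
\lambda_c\,\nu_d\sim\frac{4b(1-b)}{(a-b)^2}.
\]
Next take any bounded-range connection functions and divide both by a large number $N$. After rescaling space, this is the limit of long edges and constant degree. Counting common neighbors now needs $\lambda$ of order at least $N^2$. We obtain
\[
\frac{\lambda_c}{N}\longrightarrow\Big(\int_{\R^d}\frac{(f_{in}-f_{out})^2}{2(f_{in}+f_{out})}(|x|)\,dx\Big)^{-1},
\]
which is the spatial form of the SBM threshold. In both examples the box tends to infinity first, and a linear-time algorithm attains the stated asymptotics.

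\medskip
\textbf{Central Technical Challenges} - Our algorithm counts weighted paths. The connection functions may live on many length scales, so the paths must be long and can intersect in many ways. We control the intersections by using only paths that are concatenations of bridges.

For the lower bound, a local comparison with a tree shows only that the overlap is small when $N$ is large, whereas we need it to vanish at fixed $N$. Information percolation gives a vanishing overlap, but loses a factor of up to $2$ because edges and non-edges play asymmetric roles. We remove this loss by observing that two revealed nodes of opposite signs together form a \emph{symmetric} channel.

\subsection{Organization of the paper}
Section \ref{sec:model} fixes the model and Section \ref{sec:results} states the results. The algorithm is described in Section \ref{sec:algo} and analyzed in Section \ref{sec:analysis}. Section \ref{sec:lower} proves the lower bound and can be read independently of these two. Section \ref{sec:related} discusses earlier work. Three random walk estimates are proved in the Appendix.

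\section{Mathematical Framework and Problem Statement}\label{sec:model}

Let $d\ge2$ and let $f_{in},f_{out}:\R_+\to[0,1]$ be measurable. Write $a(x)=f_{in}(|x|)$ and $b(x)=f_{out}(|x|)$. Let $\phi$ be a Poisson process of intensity $\lambda$ on $\R^d$, with i.i.d.\ uniform labels $Z_x\in\{-1,+1\}$. Given these, the graph $G$ contains each pair $\{x,y\}$ independently, with probability $a(x-y)$ if $Z_x=Z_y$ and $b(x-y)$ otherwise. Let $(\phi_n,G_n)$ be the restriction to the centered cube $B_n$ of volume $n$.

\begin{definition}
Weak recovery is \emph{solvable} if there are $\gamma>0$ and estimates $\hat Z_x\in\{-1,+1\}$, computed from $(\phi_n,G_n)$, such that $|\sum_{x\in\phi_n}\hat Z_xZ_x|\ge\gamma|\phi_n|$ with probability tending to $1$.
\end{definition}

We allow randomized estimates. This does not affect solvability, since one can fix a good value of the random input for each $n$. Solvability is monotone in $\lambda$ by thinning \cite{ABS}, and $\lambda_c$ denotes its threshold. Every estimator satisfies
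\begin{equation}\label{eq:pair}
\E\Big(\sum_{x\in\phi_n}\hat Z_xZ_x\Big)^2\le\E\sum_{x,y\in\phi_n}\big|\E[Z_xZ_y\mid\phi_n,G_n]\big|,
\end{equation}
so weak recovery is not solvable if the right side is $o(n^2)$.

With the convention $0/0=0$, define
\[
\kappa=\frac{(a-b)^2}{(a+b)(2-a-b)},\qquad K=\int_{\R^d}\kappa,\qquad \Delta=\frac{\|\kappa*\kappa*\kappa\|_\infty}{K^2}.
\]
Our only standing assumption is $0<K<\infty$. Since $\kappa\le|a-b|\le1$, this covers the sparse regime of \cite{ABS}. The sharp Young inequality \cite{Bec} states that $\|\kappa*\kappa*\kappa\|_\infty\le(3/4)^{d/2}\|\kappa\|_{3/2}^3$. Therefore
\begin{equation}\label{eq:young}
\Delta\le(3/4)^{d/2}\|\kappa\|_\infty\le1 .
\end{equation}

\section{Main Results}\label{sec:results}

\subsection{Lower Bounds for Weak Recovery}

The \emph{contraction coefficient} of a channel $X\to O$ is the least $\eta$ such that $I(W;O)\le\eta I(W;X)$ for all Markov chains $W\to X\to O$. For the channel with output laws $\mathrm{Bern}(a)$ and $\mathrm{Bern}(b)$ it equals (see \cite{PW})
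\begin{equation}\label{eq:eta}
\eta=\sup_{0<t<1}\frac{t(1-t)(a-b)^2}{f_t(1-f_t)}=\frac{(a-b)^2}{\big(\sqrt{a(1-b)}+\sqrt{b(1-a)}\big)^2}\le|a-b|,\qquad f_t=ta+(1-t)b .
\end{equation}
The following bound is a direct consequence of the work of Polyanskiy and Wu.

\begin{proposition}[\cite{PW}]\label{prop:PW}
If $\lambda\int\eta<1$, then weak recovery is not solvable.
\end{proposition}
\begin{proof}
Fix the locations and open each pair $\{x,y\}$ independently with probability $\eta(x-y)$. By \cite[Theorem 2]{PW}, $I(Z_x;Z_y\mid G_n)$ is at most $\log2$ times the probability of an open path from $x$ to $y$. The mean cluster size is at most $(1-\lambda\int\eta)^{-1}$. By the inequalities of Pinsker and Cauchy--Schwarz, \eqref{eq:pair} is $O(n^{3/2})$.
\end{proof}

For the connection functions $f_{in}/N$ and $f_{out}/N$, this gives $\liminf\lambda_c/N\ge1/\int(\sqrt a-\sqrt b)^2$. Our first theorem gives the correct constant. Put
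\[
\kappa_0=\frac{(a-b)^2}{2(a+b)},\qquad K_0=\int_{\R^d}\kappa_0 .
\]

\begin{theorem}\label{thm:lower}
Let $f_{in},f_{out}$ have bounded support and let $\lambda_0K_0<1$. For all large $N$, weak recovery is not solvable for the connection functions $f_{in}/N$, $f_{out}/N$ at intensity $\lambda_0N$.
\end{theorem}

\subsection{Algorithm and an Upper Bound for Weak Recovery}

\begin{theorem}\label{thm:upper}
There are absolute constants $c,C>0$ with the following property. For every $d\ge2$ and all connection functions with $0<K<\infty$, weak recovery is solvable in expected time $O(n)$ whenever
\[
\lambda K\ge1+C\Delta^c .
\]
\end{theorem}

The connection functions need not be monotone, continuous, or of bounded support.

\subsection{Location of the Phase Transition}

\begin{corollary}\label{cor:main}
The following hold for all $d\ge2$, with absolute constants $c,C>0$.
\begin{enumerate}
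\item \emph{(All models.)} $\frac12\le\lambda_cK\le C$.
\item \emph{(Weak signal.)} If $|a-b|\le\theta\min(a+b,2-a-b)$ everywhere, where $\theta<1$, then $1-\theta\le\lambda_cK\le1+C\theta^c$.
\item \emph{(High dimension.)} If $a+b=1$ wherever $a\ne b$, then $1\le\lambda_cK\le1+Ce^{-cd}$.
\item \emph{(Spread-out limit.)} If $f_{in},f_{out}$ have bounded support, the critical intensity for $f_{in}/N$, $f_{out}/N$ is $(1+o(1))N/K_0$ as $N\to\infty$.
\end{enumerate}
Each upper bound is achieved in linear time.
\end{corollary}
\begin{proof}
The upper bounds follow from Theorem \ref{thm:upper} and \eqref{eq:young}. In case 2 we have $\kappa\le\theta^2$. In case 4 the model has $\kappa\le1/N$ and $K\sim K_0/N$.

The lower bound in case 4 is Theorem \ref{thm:lower}. The others follow from Proposition \ref{prop:PW} and \eqref{eq:eta}. In general $(a+b)(2-a-b)\le2a(1-b)+2b(1-a)$, so $\eta\le2\kappa$. In case 2, $f_t(1-f_t)\ge(1-\theta)f_{1/2}(1-f_{1/2})$, so $\eta\le\kappa/(1-\theta)$. In case 3, $\eta=\kappa$.
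\end{proof}

\section{Algorithm for Community Detection}\label{sec:algo}

Throughout Sections \ref{sec:algo} and \ref{sec:analysis} and the Appendix, we assume that for some $\epsilon\in(0,1]$,
\begin{equation}\label{eq:assume}
\lambda K\ge1+\epsilon,\qquad \frac{\Delta}{\lambda K}\le c_0\epsilon^{C_0}.
\end{equation}
The absolute constants $c_0\le1\le C_0$ are chosen below. The hypothesis of Theorem \ref{thm:upper} with $C=1/c_0$ and $c=1/C_0$ implies \eqref{eq:assume} with $\epsilon=\min(1,\lambda K-1)$.

\subsection{Key Idea behind the Algorithm - Directed Path Counts}

For a pair $e=\{x,y\}$ with $\kappa_e:=\kappa(x-y)>0$, let
\[
W_e=\frac{2\cdot\mathbf 1_{e\in G}-(a+b)(x-y)}{(a-b)(x-y)} .
\]
A direct computation gives, for some $t_e\in[-1,1]$ depending only on $x-y$,
\begin{equation}\label{eq:W}
\E[W_e\mid\phi,Z]=Z_xZ_y,\qquad \E[W_e^2\mid\phi,Z]=\kappa_e^{-1}(1+t_eZ_xZ_y).
\end{equation}
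The product of the $W_e$ along a path is thus an unbiased estimate of the product of its two end labels. We average such products over paths that advance in the direction $e_1$, between boxes that we call \emph{hubs}. Paths arriving at a hub give a rough estimate of its labels, up to a sign. Paths leaving it use independent data, and allow us to compare the signs of neighboring hubs. A multiscale majority vote then aligns the hubs.

\subsection{Notation and Definitions}

\textbf{The step distribution.} Let $V(r)=\lambda\nu_d(3/2)^{d/2}r^d$. We cut $\kappa$ off at a radius below which long steps are never too rare.

\begin{lemma}\label{lem:range}
There is $R<\infty$ such that $\mu:=\lambda\int_{|x|\le R}\kappa\ge1+\epsilon/2$ and the following hold. Put $p=\lambda\kappa\mathbf 1_{|x|\le R}/\mu$, $V=V(R)$ and $\Delta_\lambda=\|p*p*p\|_\infty/\lambda$. Then
\[
\Delta_\lambda\le\frac{3\Delta}{\lambda K},\qquad V\ge\max\{(3/2)^{d/2},\Delta_\lambda^{-1/6}\},\qquad \int_{V(|x|)>v}p\ge\frac{c\epsilon}{\log^2v}\quad(2\le v\le V/2).
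\]
\end{lemma}

Note that $p$ is a radial probability density and $p\le\lambda$. For a small absolute constant $c_1$, let
\[
w=\int_{|x|\ge R/2}p\ \ge\frac{c\epsilon}{\log^2V},\qquad s=c_1R/d^2,\qquad\alpha=c_1w^2 .
\]

\medskip\noindent\textbf{The random path.} The \emph{height} of a point is its first coordinate. A walk is a \emph{bridge} if its first point is strictly lowest and its last point is strictly highest. We use three kinds of conditioned walks with i.i.d.\ steps of density $p$.
\begin{itemize}
\item A \emph{cap} is one step, conditioned to raise the height by more than $s$.
\item A \emph{hinge} is two steps, conditioned on both raising the height and on the cosine of their angle lying in $[-\frac14,\frac14]$.
\item A \emph{period} is a hinge followed by an independent walk of $m-2$ steps conditioned to be a bridge.
\end{itemize}
Let $\psi$ be the density of the displacement of a period, and let $U$ be the uniform density on $[-s,s]^d$.

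\begin{lemma}\label{lem:hinge}
(a) A cap has density at most $4p/w$. The steps of a period have joint density at most $\Lambda p^{\otimes m}$, where $\Lambda=120m$.

(b) The step lengths of a hinge are distributed as those of two unconditioned steps. Given these lengths, if both exceed $r$, the displacement of the hinge has density at most $C\lambda/V(r)$.

(c) $\psi\ge\alpha\,\psi_0*U$ for some probability measure $\psi_0$.
\end{lemma}

Take $m=\lceil C/\epsilon^2\rceil\ge6$ with $C$ so large that $\Lambda^{2/m}\le(1+\epsilon/2)^{1/2}$. Then
\begin{equation}\label{eq:m}
\Lambda^{2/m}/\mu\le e^{-\epsilon/5}.
\end{equation}
For a large absolute integer $C_1$, set
\[
P=\lceil\epsilon^{-1}\log V\rceil,\qquad L=P^{C_1},\qquad T=Lm+2,\qquad S=s\sqrt{\alpha L},\qquad h=\lambda sS^{d-1}.
\]
The \emph{reference path} consists of a cap, $L$ periods and another cap, all independent. For $\gamma=(x_0,\dots,x_T)$, let $\rho(\gamma)$ be the joint density of these $T$ steps, evaluated at the increments of $\gamma$. Since every piece is a bridge,
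\begin{equation}\label{eq:mono}
\rho(\gamma)>0\ \text{ and }\ j\ge i+m\quad\Longrightarrow\quad x_j\text{ is strictly higher than }x_i .
\end{equation}
Let $\rho^\circ(\gamma)=\rho(\gamma)$ if the last $d-1$ coordinates of every $x_i-x_0$ are at most $2P^2mR\sqrt L$ in absolute value, and let $\rho^\circ(\gamma)=0$ otherwise. Put
\[
q(y)=\int\rho^\circ(0,x_1,\dots,x_{T-1},y)\,dx_1\cdots dx_{T-1}.
\]

\medskip\noindent\textbf{Constants.} The constants $c$, $C$ and those in $O(\cdot)$ are absolute and do not depend on $C_1$. We write $\Xi$ for any quantity bounded by $L^{O(1)}P^{O(d)}$. Its value may change from line to line. By Lemma \ref{lem:range}, $d\le5P$, and $m$, $1/w$, $1/\alpha$, $R/s$ are all at most $P^{O(1)}$. Since $d^{-d/2}\le\nu_d\le2^d$, we get $h=VL^{(d-1)/2}P^{\pm O(d)}$.

We first fix $C_1$ large, and then fix $c_0$ small and $C_0$ large. Because $V\ge(3c_0\epsilon^{C_0})^{-1/6}$, this makes $P$ large and makes $V$ exceed any prescribed power of $L$. We may therefore assume, for each of the finitely many quantities $\Xi$ below,
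\begin{equation}\label{eq:const}
\Xi\le h^{1/10000},\qquad L^{600}\le V/2,\qquad \log h\le P^2 .
\end{equation}

\begin{lemma}\label{lem:spread}
Let $\beta=1/300$ and $\delta(k)=\|p*\psi^{*j}\|_\infty/\lambda\le1$, where $j=\max(0,\lceil k/m\rceil-3)$.

(a) $\sum_{k=1}^T\delta(k)^\beta\le Cm\epsilon^{-4}$.

(b) $\delta(k)\le\Xi/h$ for $k\ge T/P^3$.

(c) There is $u\in\R^d$ such that $q\ge\lambda/(\Xi h)$ a.e.\ on $u+[-3S,3S]^d$. Moreover $|u|\le TR$, and the last $d-1$ coordinates of $u$ are at most $P^{O(1)}S$ in absolute value.
\end{lemma}

\noindent\textbf{Hubs and path matrices.} A \emph{hub} is a translate of $[0,s)\times[0,S)^{d-1}$. It contains $h$ nodes on average. A pair of hubs $(A,A')$ is \emph{admissible} if $A'=A+u+v$ with $\|v\|_\infty\le S$. Its \emph{path matrix} is indexed by $x\in\phi\cap A$ and $y\in\phi\cap A'$, and is defined by
\[
M_{xy}=\frac{\lambda^{-(T-1)}}{q(y-x)}\sum_{\gamma}\rho^\circ(\gamma)\prod_{e\in\gamma}W_e .
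\]
The sum runs over sequences $\gamma=(x,x_1,\dots,x_{T-1},y)$ of distinct nodes, which need not be paths of $G$. Because of the caps, all interior nodes lie in the open slab of heights between $A$ and $A'$.

The \emph{forward seed} of $(A,A')$ is the vector on $\phi\cap A'$ obtained by clipping $h^{-1/2}\sum_xg_xM_{xy}$ to $[-\tau,\tau]$. Here $\tau=h^{1/10}$ and the $g_x$ are fresh standard Gaussians. The \emph{backward seed}, a vector on $\phi\cap A$, is defined in the same way from the transpose of $M$.

\medskip\noindent\textbf{Blocks.} For a site $z\in\mathbb Z^d$, let $A_z$ be the hub with lowest corner $(z_1s,z_2S,\dots,z_dS)$. Tile $\mathbb Z^d$ by \emph{level-$0$ blocks}, which are rectangles with $\lceil CTR/s\rceil$ sites in direction $e_1$ and $P^C$ sites in the other directions, for a large integer $C$. A level-$(j+1)$ block is a $30\times\dots\times30$ array of level-$j$ blocks, called its children. At each level one block has its lowest corner at the origin. Two blocks of the same level are adjacent if they share a face.

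\subsection{Algorithm Description}

The algorithm works in the \emph{top block}, the largest block with lowest corner at the origin for which all the data used below lie in $B_n$.

\begin{itemize}
\item \emph{Step 1.} For each site $z$, compute the forward seed $\xi^z$ of $(A_z-u,A_z)$ and the backward seed $\zeta^z$ of $(A_z+u,A_z+2u)$.
\item \emph{Step 2.} For $z'=z+e_i$, let $M$ and $M'$ be the path matrices of $(A_z,A_z+u)$ and $(A_{z'},A_z+u)$. Set
\[
\link(z,z')=\operatorname{sign}\langle\xi^z,M\zeta^z\rangle\cdot\operatorname{sign}\langle\xi^{z'},M'\zeta^z\rangle .
\]
\item \emph{Step 3.} Let $\rel(z)$ be the product of the links along a monotone lattice path to $z$ from the lowest corner of its level-$0$ block. The link between adjacent level-$0$ blocks is the product of the links on the segment joining their lowest corners.
\item \emph{Step 4.} Proceed upwards through the levels. In each block, look for signs $\rel(Q)$ on the children such that $\link(Q,Q')=\rel(Q)\rel(Q')$ for all adjacent children outside an exceptional set. This set is taken empty if possible, and otherwise a $3\times\dots\times3$ cube. If neither is possible, set $\rel\equiv1$. The link between two adjacent blocks is the majority of $\rel(Q)\link(Q,Q')\rel(Q')$ over the adjacent children across their common face.
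\item \emph{Step 5.} Let $\hat\sigma_z$ be the product of $\rel$ over $z$ and all its ancestors below the top block. Independently for each node $x\in A_z$, draw $\hat Z_x\in\{-1,+1\}$ with mean $\hat\sigma_z\xi^z_x/\tau$. Give all other nodes independent uniform labels.
\end{itemize}
Ties are resolved as $+1$.

\subsection{Complexity and Implementation}

We charge unit cost for real arithmetic, for adjacency queries, and for evaluating $a$, $b$, $\rho^\circ$ and $q$, none of which depends on $n$. The work at a site is polynomial in the number of nodes in a bounded region, so its expectation is bounded. There are $O(n)$ sites and blocks, and each block takes bounded time. The expected running time is therefore linear in $n$. Its constant depends on the model and is very large.

\section{Analysis of the Algorithm and Proof of Theorem \ref{thm:upper}}\label{sec:analysis}

\subsection{Proof Roadmap}
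Proposition \ref{prop:patterns} bounds the total weight of the ways in which two paths can meet. From it we deduce that seeds correlate with the labels (Lemma \ref{lem:seed}) and that links are rarely wrong (Lemma \ref{lem:link}). Lemma \ref{lem:global} shows that Step 4 aligns most hubs.

\subsection{Combinatorial Analysis}

A \emph{pattern} $\pi$ is a non-empty partial matching between the index sets $\{0,\dots,T\}$ of two paths $\gamma$ and $\gamma'$. Matched indices represent a shared node. An edge is shared if its ends are shared and are consecutive in both paths. Define
\[
\Phi(\pi)=\lambda^{1-|\pi|}\int\rho(\gamma)\rho(\gamma')\prod_{e\text{ shared}}\kappa_e^{-1}.
\]
The integral is over the positions of all the distinct nodes but one, which is held fixed. By translation invariance it does not matter which. Call $\pi$ \emph{closed} if it matches $0$ with $0$ and $T$ with $T$.

\begin{proposition}\label{prop:patterns}
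We have $\sum_\pi\Phi(\pi)\le\Xi$ and $\sum_{\pi\text{ closed}}\Phi(\pi)\le\Xi h^{-99/100}$.
\end{proposition}

\begin{proof}
The shared nodes and edges form $t+1$ disjoint \emph{stretches}, some of which may be single nodes. Let $r$ be the number of shared edges, so that $|\pi|=r+t+1$. Between consecutive stretches, $\gamma'$ has $t$ gaps of lengths $k_1,\dots,k_t\ge1$, and $\gamma$ has $t$ gaps of lengths $l_1,\dots,l_t\ge1$.

\emph{Counting patterns.} A pattern is determined by the first shared index in each path, the gap lengths, the length and relative orientation of each stretch, and the permutation relating the two orders of the stretches. Suppose $\Phi(\pi)>0$, take a configuration at which the integrand is positive, and choose one node in each stretch. By \eqref{eq:mono}, the rank of a chosen node along either path differs by less than $m$ from its rank by height. So the permutation moves each stretch by less than $2m$ places. There are at most $(4m)^{t+1}$ such permutations.

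\emph{Removing the conditioning.} In each path, replace by unconditioned steps both caps and every period within index distance $2$ of a shared node. A stretch with $i$ edges affects at most $i/m+3$ periods of each path. By Lemma \ref{lem:hinge}(a),
\[
\Phi(\pi)\le(4/w)^4\Lambda^{2r/m+6(t+1)}J,
\]
where $J$ is defined like $\Phi(\pi)$ from the modified densities. Now integrate out the unshared nodes of $\gamma'$. Its parts before the first and after the last shared node integrate to $1$. Each shared edge contributes $p/(\lambda\kappa)=1/\mu$. Hence
\[
J=\mu^{-r}\,\E\prod_{i=1}^tF_i(x_{j_i}-x_{j_i'}).
\]
Here $(x_j)$ is the modified path $\gamma$, the ends of the $i$th gap of $\gamma'$ have indices $j_i'<j_i$ in $\gamma$, and $\lambda F_i$ is the density of the displacement across that gap, with the appropriate sign.

\emph{Three bounds on $J$.} A gap of length $k$ contains an unconditioned step and at least $k/m-3$ intact periods. So $F_i\le\delta(k_i)\le1$, and $J\le\mu^{-r}\prod\delta(k_i)$. Exchanging the two paths gives $J\le\mu^{-r}\prod\delta(l_i)$.

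For the third bound, we claim that the $i$th factor has conditional mean at most $\Delta_\lambda$ given the steps of $\gamma$ up to index $j_i-2$. If $j_i-j_i'\ge2$, then the two steps of $\gamma$ leading to $x_{j_i}$ are unconditioned, and $\lambda F_i$ has a convolution factor $p$. If $j_i-j_i'=1$, then $k_i\ge2$, because the edge is not shared. In that case $\lambda F_i$ has a factor $p*p$, and the step of $\gamma$ leading to $x_{j_i}$ is unconditioned. Both cases produce three factors $p$, which proves the claim.

Each node is an end of at most two gaps of $\gamma'$. We can therefore select at least $t/4$ gaps whose indices $j_i$ are distinct and of equal parity. Bound the other factors by $1$, and integrate the selected ones in decreasing order of $j_i$. This gives $J\le\mu^{-r}\Delta_\lambda^{t/4}$.

\emph{Summation.} Take the geometric mean of the three bounds with weights $1-2\beta$, $\beta$ and $\beta$. By \eqref{eq:m},
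\[
\Phi(\pi)\le(4/w)^4\Lambda^{6(t+1)}e^{-\epsilon r/5}\Delta_\lambda^{\beta t/4}\prod_{i=1}^t\delta(k_i)^{1-2\beta}\delta(l_i)^\beta .
\]
Let $\Psi(\pi)=2^te^{\epsilon r/10}\prod_i\delta(k_i)^{-(1-3\beta)}\ge1$. Our count of patterns gives
\[
\sum_\pi\Phi(\pi)\Psi(\pi)\le(T+1)^2\Big(\frac4w\Big)^4\sum_{t\ge0}\Big[8m\Lambda^6\sum_{i\ge0}e^{-\epsilon i/10}\Big]^{t+1}\Big[2\Delta_\lambda^{\beta/4}\Big(\sum_{k=1}^T\delta(k)^\beta\Big)^2\Big]^t .
\]
By Lemma \ref{lem:spread}(a), the ratio of this geometric series is at most $C\epsilon^{-C}\Delta_\lambda^{\beta/4}$. This is at most $1/2$ by \eqref{eq:assume} and Lemma \ref{lem:range}. Hence $\sum\Phi\Psi\le\Xi$, which proves the first claim.

A closed pattern has $r+\sum k_i=T$. So either $t\ge2P^2$, or $r\ge T/2$, or some $k_i\ge T/P^3$. In the first two cases $\Psi\ge h$ by \eqref{eq:const}. In the last case $\Psi\ge h^{1-3\beta}/\Xi$ by Lemma \ref{lem:spread}(b). This proves the second claim.
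\end{proof}

\subsection{Local Analysis}

Fix an admissible pair $(A,A')$ and put $\tilde M_{xy}=Z_xZ_yM_{xy}$. Let $\mathcal F$ be generated by the nodes outside the open slab between $A$ and $A'$, their labels, and the edges among them.

\begin{lemma}\label{lem:moments}
We have $\E[\tilde M_{xy}\mid\mathcal F]=1$. The conditional covariances of the entries of $\tilde M$ are non-negative, and
\[
\E\sum_{x,y,x',y'}\operatorname{Cov}(\tilde M_{xy},\tilde M_{x'y'}\mid\mathcal F)\le\Xi h^3,\qquad \E\sum_{x,y}M_{xy}^2\le\Xi h^{2+1/100}.
\]
\end{lemma}
\begin{proof}
The mean follows from \eqref{eq:W}, the Mecke formula and the definition of $q$.

Given the locations and labels, \eqref{eq:W} shows that a pair of paths contributes to $\tilde M_{xy}\tilde M_{x'y'}$, in mean, the product of its two weights times
\[
\prod_{e=\{v,v'\}\text{ shared}}\kappa_e^{-1}(1+t_eZ_vZ_{v'})\ge0 .
\]
Expand this product and average over the interior labels. A non-empty set of shared edges has an interior node of odd degree, unless it is all of $\gamma$. So the average is at most $2\prod\kappa_e^{-1}$.

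By the Mecke formula, the pairs with no common interior node contribute exactly $1$ to $\E[\tilde M_{xy}\tilde M_{x'y'}\mid\mathcal F]$. The covariance is the contribution of the remaining pairs, and so is non-negative.

Finally, sum over the endpoints as well. A pattern $\pi$ involves $2(T+1)-|\pi|$ distinct nodes. Using the Mecke formula, $\rho^\circ\le\rho$ and Lemma \ref{lem:spread}(c), its total expected contribution is at most
\[
2(\Xi h/\lambda)^2\,\lambda^3|A|\,\Phi(\pi)\le\Xi h^3\Phi(\pi).
\]
Only closed patterns contribute to $\sum M_{xy}^2$. Both bounds now follow from Proposition \ref{prop:patterns}.
\end{proof}

For a seed $\xi$, let $\Gamma(\xi)=h^{-1}\sum_y\xi_yZ_y$. Put $\iota=h^{-1/30}$.

\begin{lemma}\label{lem:seed}
For a forward or backward seed and any event $E$,
\[
\Prb[|\Gamma|\le\iota]\le C\iota,\qquad\E|\Gamma|\ge\tfrac12,\qquad\E[|\Gamma|\mathbf 1_E]\le\Xi h^{1/200}\Prb[E]^{1/4}.
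\]
\end{lemma}
\begin{proof}
The two cases are symmetric, so we take a forward seed. Let $\xi'$ be the vector before clipping, and let $\Gamma'=\Gamma(\xi')$. Lemma \ref{lem:moments} gives $\E\,h^{-1}\sum_y\xi_y'^2\le\Xi h^{1/100}$. Hence $\E|\Gamma-\Gamma'|\le\Xi h^{1/100}/\tau\le\iota^2$.

Given $(\phi,G,Z)$, the variable $\Gamma'$ is a centered Gaussian with variance
\[
\frac1h\sum_x\Big(\frac1h\sum_y\tilde M_{xy}\Big)^2\ge\frac{h}{|\phi\cap A|}\Big(\frac1{h^2}\sum_{x,y}\tilde M_{xy}\Big)^2 .
\]
Apply Chebyshev's inequality to the two Poisson counts and, using Lemma \ref{lem:moments}, to $\sum\tilde M_{xy}$. It shows that this variance is at least $1/2$ with probability at least $1-\Xi/h$. Thus $\Prb[|\Gamma'|\le2\iota]\le C\iota$ and $\E|\Gamma'|\ge0.55$, and the first two claims follow. For the third, Cauchy--Schwarz gives
\[
\E[|\Gamma|\mathbf 1_E]^2\le\Xi h^{1/100}\,\E\big[h^{-1}|\phi\cap A'|\mathbf 1_E\big]\le\Xi h^{1/100}(2\Prb[E])^{1/2}.\qedhere
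\]
\end{proof}

Write $\Gamma_z=\Gamma(\xi^z)$ and $\sigma_z=\operatorname{sign}\Gamma_z$.

\begin{lemma}\label{lem:link}
For $z'=z+e_i$, we have $\Prb[\link(z,z')\ne\sigma_z\sigma_{z'}]\le C\iota$.
\end{lemma}
\begin{proof}
Consider the pair $(A_z,A_z+u)$. The seed $\xi^z$ uses only nodes below the slab between these hubs, and $\zeta^z$ uses only nodes above it. So both are determined by $\mathcal F$ and the Gaussians. Given these, $h^{-2}\langle\xi^z,M\zeta^z\rangle$ has mean $\Gamma_z\Gamma(\zeta^z)$. By Lemma \ref{lem:moments}, its conditional variance has expectation at most $\Xi\tau^4/h$. By Lemma \ref{lem:seed} and Chebyshev's inequality, its sign differs from $\sigma_z\operatorname{sign}\Gamma(\zeta^z)$ with probability at most
\[
C\iota+\Xi\tau^4h^{-1}\iota^{-4}\le C\iota .
\]
The same argument applies to $(A_{z'},A_z+u)$, and the sign of $\Gamma(\zeta^z)$ cancels in the product.
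\end{proof}

\subsection{Global Analysis}

A level-$0$ block is \emph{good} if $\link(z,z+e_i)=\sigma_z\sigma_{z+e_i}$ for all its sites $z$ and all $i$. A higher block is good if its bad children lie in a $3\times\dots\times3$ cube. A site is \emph{safe} if none of its ancestors of level at least $1$, up to the top block, has a bad child.

\begin{lemma}\label{lem:global}
A level-$j$ block is bad with probability at most $2^{-j}\Xi\iota$, where $\Xi$ does not depend on $j$. The product $\hat\sigma_z\sigma_z$ takes the same value at all safe sites.
\end{lemma}
\begin{proof}
Let $\varpi_j$ be the probability in question. A level-$0$ block has at most $\Xi$ sites, so $\varpi_0\le\Xi\iota$ by Lemma \ref{lem:link}. By the definition of $\rho^\circ$ and Lemma \ref{lem:spread}(c), the computation at $z$ uses only nodes within $CTR$ of $A_z$ in height and within $P^{O(1)}S$ in the other coordinates. So the state of a block depends only on the data in that block and in the blocks touching it. In particular, blocks at $\ell^\infty$-distance at least $3$ have independent states. A bad block has two bad children at such a distance, and hence $\varpi_{j+1}\le30^{2d}\varpi_j^2$. Since $30^{2d}\varpi_0\le1/2$ by \eqref{eq:const}, the first claim follows.

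Next we assign signs $\sigma(Q)$ to good blocks so that $\link(Q,Q')=\sigma(Q)\sigma(Q')$ whenever $Q$ and $Q'$ are good and adjacent. At level $0$, take the value of $\sigma_z$ at the lowest corner.

Suppose this has been done at level $j$, and take a good block of level $j+1$. The search in Step 4 succeeds, because the signs $\sigma$ of the good children form a solution. Consider a cube of side $3$ containing the bad children, together with the exceptional set used by the algorithm. Let the \emph{core} be the union of the coordinate hyperplanes of the array that miss both. The core is connected, since $d\ge2$ and hyperplanes in different directions meet. It omits at most a fraction $(6/30)^{d-1}\le1/5$ of each face. The product $\rel\cdot\sigma$ is constant on the core, and we define the sign of the block to be this constant. Between two adjacent good blocks, at least $3/5$ of the votes equal the product of their signs. This completes the induction.

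If a block has no bad child, its exceptional set is empty, and $\rel\cdot\sigma$ equals the sign of the block on every child. Multiplying these identities along the ancestors of a safe site $z$ shows that $\hat\sigma_z\sigma_z$ is the sign of the top block.
\end{proof}

\subsection{Concluding that Weak Recovery is Solvable}

Let $\mathcal Z$ be the set of sites in the top block. Its size is at least a constant multiple of $n$, where the constant depends on the model. By Lemma \ref{lem:global},
\begin{equation}\label{eq:final}
\Big|\sum_{z\in\mathcal Z}\hat\sigma_z\Gamma_z\Big|\ge\sum_{z\in\mathcal Z}|\Gamma_z|\,(1-2\cdot\mathbf 1_{z\text{ unsafe}}),
\end{equation}
and a site is unsafe with probability at most $30^d\sum_j\varpi_j\le\Xi\iota$. By Lemma \ref{lem:seed}, each term on the right has mean at least $\frac12-\Xi h^{1/200-1/120}\ge\frac14$.

Ignoring ancestors above a fixed level $j$ in the definition of safety changes each term by at most $\Xi h^{1/200}2^{-j/4}$ in $L^1$. The modified terms have bounded second moments and a finite range of dependence, so they obey the weak law of large numbers. Letting $n\to\infty$ and then $j\to\infty$, we find that \eqref{eq:final} is at least $|\mathcal Z|/5$ with probability tending to $1$.

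Given everything except the draws in Step 5, the sum $\sum_x\hat Z_xZ_x$ has mean $(h/\tau)\sum_z\hat\sigma_z\Gamma_z$ and variance at most $|\phi_n|$. So its absolute value is at least $h|\mathcal Z|/(6\tau)$ with probability tending to $1$. This is linear in $n$, and Theorem \ref{thm:upper} is proved. \qed

\section{Lower Bound and Proof of Theorem \ref{thm:lower}}\label{sec:lower}

\subsection{Proof Roadmap}

The notation of Sections \ref{sec:algo} and \ref{sec:analysis} is no longer in force. Here $\lambda=\lambda_0N$, the edge probabilities are $a/N$ and $b/N$, and $\mu:=\lambda_0K_0<1$. Constants may depend on everything except $N$.

After rescaling space, we may assume that $a$ and $b$ vanish outside the unit ball. We may also assume that they take finitely many values. Indeed, on the unit ball, round the larger of $a,b$ up and the smaller down to a fine grid. This keeps $\mu<1$, by continuity of $\kappa_0$ in $(a,b)$. It only helps the estimator, since the original graph can be simulated from the new one by independently re-randomizing each pair.

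Tile $\R^d$ by \emph{cells} of side $\ell=\lceil\log^2N\rceil$. For a cell $Q$, let $Q^+$ and $Q^{++}$ be the concentric cubes made of $3^d$ and $5^d$ cells. For a region $B$, let $Z_B$ denote its labels, and $Y_B$ its locations and induced graph. The main estimate is the following.

\begin{proposition}\label{prop:mixing}
For every union of cells $D\subset Q^+\setminus Q$,
\[
I\big(Z_Q;Z_{Q^{++}\setminus Q^+}\mid Y_{Q^{++}},Z_D\big)\longrightarrow0\qquad\text{as }N\to\infty .
\]
\end{proposition}

To prove it, we first replace the nodes of $Q$, whose number is of order $N\ell^d$, by only $O(\ell^d)$ nodes. So few nodes can be handled by a comparison with a forest. Section \ref{sec:coupling} then deduces Theorem \ref{thm:lower} by a coupling argument.

\subsection{An Erasure Step}

The next lemma is a form of the comparison used in \cite{PW}. Let $S,U,F,D$ be disjoint finite sets with i.i.d.\ uniform labels. Let $Y$ consist of conditionally independent observations of pairs of labels, with no observation between $S$ and $F$. Put $J(S,U)=I(Z_S;Z_F\mid Y,Z_D)$.

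\begin{lemma}\label{lem:erase}
Suppose that for each value of $Z_S$ and each $y\in U$, the observations between $S$ and $y$ split into groups whose contraction coefficients, as channels with input $Z_y$, sum to at most $\eta_y(Z_S)$. Draw auxiliary uniform signs $\varsigma$ on $S$, and put each $y\in U$ in $S'$ independently with probability $\min(1,\eta_y(\varsigma))$. Then
\[
J(S,U)\le\E\,J(S',U\setminus S'),
\]
where on the right $S$ and its observations have been deleted.
\end{lemma}
\begin{proof}
Let $Y'$ be the observations not involving $S$. By the chain rule,
\[
J(S,U)\le I(Z_F;Z_S,Y\setminus Y'\mid Y',Z_D).
\]
The labels $Z_S$ are independent of $Y'$ and the other labels, so we may condition on them. Observations within $S\cup D$ are then pure noise and can be dropped.

A group $O$ with input $Z_y$ and coefficient $\eta$ satisfies $I(Z_F;O\mid\cdot\,)\le\eta I(Z_F;Z_y\mid\cdot\,)$, where we condition on all the other available data. So the information about $Z_F$ does not decrease if $O$ is replaced by a channel that reveals $Z_y$ with probability $\eta$ and nothing otherwise. Replace the groups one at a time. Each $Z_y$ is then revealed independently, with probability at most $\min(1,\eta_y(Z_S))$. The resulting information is at most $\E\,I(Z_F;Z_{S'}\mid Y',Z_D)$, as claimed.
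\end{proof}

\subsection{Proof of Proposition \ref{prop:mixing}}

We identify a region with its set of nodes. Let $F=Q^{++}\setminus Q^+$, $S_0=Q$ and $U_0=Q^+\setminus(Q\cup D)$. The information to be bounded is $\E J(S_0,U_0)$.

\medskip\noindent\textbf{Pairing opposite labels.} Fix a set $S$, its labels, and a node $y$. Sort the $n_y$ nodes $x\in S$ within distance $1$ of $y$ into finitely many classes, according to the value of $(a,b)(x-y)$. In each class, form as many pairs of opposite labels as possible. Let $u_y$ be the number of nodes left over.

Consider one pair, and write $\bar a=a/N$ and $\bar b=b/N$. Its two potential edges to $y$ have law $\mathrm{Bern}(\bar a)\otimes\mathrm{Bern}(\bar b)$ or $\mathrm{Bern}(\bar b)\otimes\mathrm{Bern}(\bar a)$, according to $Z_y$. The outcomes $00$ and $11$ carry no information. The other two have total probability $\bar a+\bar b-2\bar a\bar b$ and form a binary symmetric channel. By \eqref{eq:eta}, a binary symmetric channel with correlation $\theta$ has coefficient $\theta^2$. So the pair has coefficient
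\[
\frac{(\bar a-\bar b)^2}{\bar a+\bar b-2\bar a\bar b}\le\frac{2\kappa_0}{N-1}.
\]
An unpaired node has coefficient at most $1/N$. Hence Lemma \ref{lem:erase} applies with
\[
\eta_y=\frac1{N-1}\sum_{x\in S}\kappa_0(x-y)+\frac{u_y}N .
\]
For uniform signs, $\|u_y\|_2\le C\sqrt{n_y}\le\varepsilon n_y+C/\varepsilon$ for any $\varepsilon>0$, where $\|\cdot\|_2$ is the $L^2$ norm. Fix $\varepsilon$ small. For some $\mu'<1$ and all large $N$, Minkowski's inequality gives
\begin{equation}\label{eq:drift}
\Big\|\lambda\int_{Q^+}\eta_y\,dy\Big\|_2\le\Big(\frac{\mu N}{N-1}+\varepsilon\lambda_0\nu_d\Big)|S|+C\ell^d\le\mu'|S|+C\ell^d .
\end{equation}

Apply Lemma \ref{lem:erase} repeatedly, obtaining $(S_j,U_j)$ for $j\le\lfloor\ell/2\rfloor$. This is allowed because $S_j$ stays within distance $j$ of $Q$, and so is out of range of $F$. Given the sets $S_0,\dots,S_j$ and the auxiliary signs, $U_j$ is a Poisson process of intensity at most $\lambda$, independent of the nodes in $D\cup F$. Thus $|S_{j+1}|$ is conditionally Poisson, and \eqref{eq:drift} yields
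\[
\big\||S_{j+1}|\big\|_2\le\mu'\big\||S_j|\big\|_2+C\ell^d .
\]
We have $\||S_0|\|_2\le CN\ell^d$ and $N\mu'^{\lfloor\ell/2\rfloor}\to0$. So the last pair $(S,U)$ satisfies
\begin{equation}\label{eq:sparse}
\E J(S_0,U_0)\le\E J(S,U),\qquad\E|S|^2\le C\ell^{2d},\qquad\operatorname{dist}(S,F)\ge\ell/2 .
\end{equation}

\medskip\noindent\textbf{Comparison with a forest.} Condition on the sets $S_j$ and the auxiliary signs, and let $k=|S|$. The nodes of $U\cup D\cup F$ form a Poisson process with some intensity $\lambda(y)\le\lambda$. The conditional mean of $J(S,U)$ is $\mathcal I=I(Z_S;Z_F\mid Y,Z_D)$, where $Y$ now includes the locations. Let $t=\lfloor c\log N\rfloor<\ell/2$, with $c>0$ small.

Define an \emph{ideal model} as follows. Grow a forest from the roots $S$, which have uniform labels. A node $x$ at depth less than $t$ has Poisson children, with intensity $\lambda(y)a(x-y)/(2N)$ for its own label and $\lambda(y)b(x-y)/(2N)$ for the opposite label. Add an independent Poisson process of intensity $\lambda(y)$ with uniform labels. On the set formed by these extra nodes and the nodes at depth $t$, draw edges by the usual rule.

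To compare the two models, explore breadth-first from $S$, and switch the processing of one node at a time from the true rule to the ideal rule. There are two differences when a node $x$ is processed.
\begin{itemize}
\item Under the true rule, $x$ may be joined to a node already discovered. This has probability at most $1/N$ for each such node.
\item Under the true rule, the undiscovered non-neighbors of $x$ are still independent of its children, but their intensity is reduced by a relative amount of at most $1/N$ on a unit ball. Poisson processes with intensities $\lambda_1,\lambda_2$ are at total variation distance at most $\|\sqrt{\lambda_1}-\sqrt{\lambda_2}\|_{L^2}$, which here is at most $C/\sqrt N$.
\end{itemize}
The size of the ideal forest has second moment at most $C^tk^2$. Summing over the processed nodes, the total variation distance $\upsilon$ between the two models satisfies
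\[
\upsilon\le\min\{1,\ C^t(k/\sqrt N+k^2/N)\}\le2C^tk/\sqrt N .
\]
Two laws at distance $\upsilon$ are mixtures with a common component of weight $1-\upsilon$. So a conditional entropy of the $k$ signs $Z_S$ differs between them by at most $\upsilon k\log2$ plus the binary entropy of $\upsilon$. Therefore $\mathcal I$ differs from its ideal value by at most $Ck\sqrt\upsilon$.

In the ideal model, the forest is determined by $Y$ and does not reach $F$. Everything outside it depends on its labels only through those of the set $\partial$ of nodes at depth $t$. So the ideal value is at most
\[
I(Z_S;Z_{\partial}\mid\text{forest},Z_{D\cap\text{forest}}).
\]
Given the forest, the labels are broadcast from uniform roots through binary symmetric channels with correlations $\theta=(a-b)/(a+b)$. Up to known sign changes, this is the same as having i.i.d.\ labels and observing their products along the edges through these channels. Apply Lemma \ref{lem:erase} to this system $t-1$ times, with $\partial\setminus D$ in the role of $F$. Each child outside $D$ is retained with probability $\theta^2$, so the mean number of retained children of a node is at most $\int\lambda\theta^2(a+b)/(2N)=\mu$. The information is at most the expected number of nodes retained at the end, which is at most $k\mu^{t-1}$. Altogether,
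\[
\mathcal I\le k\mu^{t-1}+C^tk^{3/2}N^{-1/4}.
\]
Choose $c$ so that $C^t\le N^{1/8}$. By \eqref{eq:sparse}, the expectation of the right side tends to $0$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}\label{sec:coupling}

Write $Y=(\phi,G)$. Given $Y$, the labels form a Markov field in which only touching cells interact. For a cell $Q$ and a union of cells $D\subset Q^+\setminus Q$, consider the conditional laws
\[
\mathsf P_{Q,D}=\operatorname{Law}(Z_Q\mid Y,Z_D,Z_{\R^d\setminus Q^+}),\qquad\mathsf P^0_{Q,D}=\operatorname{Law}(Z_Q\mid Y_{Q^{++}},Z_D).
\]
Both depend only on the configuration in $Q^{++}$. Let $\delta>0$ be a small constant depending only on $d$. Call $Q$ \emph{bad} if these laws are at total variation distance more than $\delta$ for some $D$. By Proposition \ref{prop:mixing} and the inequalities of Pinsker and Markov, $\Prb[Q\text{ is bad}]\le\delta$ for all large $N$. Fix such an $N$.

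\medskip\noindent\textbf{The coupling.} Let $W$ be a cube of $M^d$ cells. We construct two labelings $Z^1,Z^2$, equal to $Z$ and $-Z$ respectively outside $W$. Color the cells with $2^d$ ordered colors according to the parities of their coordinates, so that touching cells have different colors. Cells outside $W$ count as sampled and disagreeing. A sampled cell in $W$ disagrees if $Z^1\ne Z^2$ on it.

While some unsampled cell touches a disagreeing cell, do the following. Start from such an unsampled cell, and move to a touching unsampled cell of lower color for as long as possible. At the cell reached, sample each $Z^i$ from its conditional law given $Y$ and its own previously sampled labels, using an optimal coupling.

Let $\mathcal E$ be the set of cells of $W$ sampled in this way. When the loop ends, the Markov property shows that the two conditional laws of the remaining labels coincide, and we sample these labels identically. Given the history at any step, $Z^i$ has the posterior law conditioned on its own sampled labels. In particular, each $(Y,Z^i)$ has the law of $(Y,Z)$.

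\medskip\noindent\textbf{Failures.} Call $Q\in\mathcal E$ a \emph{failure} if it disagrees although no previously sampled touching cell does. When $Q$ is sampled, every sampled cell of $W$ touching it has a lower color. Hence each disagreeing cell is within $2^d$ cells of a failure or of the outside of $W$. Each cell of $\mathcal E$ is in turn within $2^d$ cells of an earlier disagreeing cell. So, with $C_d$ denoting constants that depend only on $d$,
\begin{equation}\label{eq:E}
|\mathcal E|\le C_d\,(\#\text{failures}+M^{d-1}).
\end{equation}

Suppose that $Q$ is about to be sampled and that the set $D$ of sampled cells touching it contains no disagreeing cell. Then $\mathsf P^0_{Q,D}$ is the same for both labelings. The conditional law of $Z^i_Q$ is the conditional average of $\mathsf P_{Q,D}$ evaluated at $(Y,Z^i)$. So the conditional probability of a failure is at most
\[
2\delta+\sum_{i=1,2}\Prb[Q\text{ is bad for }Z^i\mid\text{history}].
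\]
The choice of $Q$ is determined by the history. Summing over the steps therefore gives
\begin{equation}\label{eq:F}
\E\,\#\text{failures}\le2\delta\,\E|\mathcal E|+\sum_{i=1,2}\E\,\#\{Q\in\mathcal E:Q\text{ is bad for }Z^i\}.
\end{equation}

Let $\mathcal E'$ be $\mathcal E$ together with the layer of cells surrounding $W$. It contains a fixed cell, and is connected by jumps of at most $2^d$ cells. There are at most $C_d^k$ such sets of size $k$. Among any $\varepsilon k$ cells, at least $\varepsilon k/5^d$ have disjoint cubes $Q^{++}$, and these are bad independently. So the probability that some such set of size $k$ has at least $\varepsilon k$ bad cells is at most $(2C_d)^k\delta^{\varepsilon k/5^d}$. This is at most $2^{-k}$ when $\delta$ is small in terms of $\varepsilon$ and $d$. Hence each of the last two expectations in \eqref{eq:F} is at most $\varepsilon\E|\mathcal E'|+\sum_kk2^{-k}$. Choose $\varepsilon$ and then $\delta$ small. From \eqref{eq:E} and \eqref{eq:F} we obtain
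\[
\E|\mathcal E|\le C_dM^{d-1}.
\]

\medskip\noindent\textbf{Conclusion.} For a node $x\in W$, let $m_x=\E[Z_x\mid Y,Z_{\R^d\setminus W}]$. By symmetry, $Z^1_x$ and $Z^2_x$ have conditional means $m_x$ and $-m_x$. They can differ only if $x$ lies in a cell of $\mathcal E$. By Cauchy--Schwarz, with $N$ fixed,
\[
\E\sum_{x\in\phi\cap W}|m_x|\le\big(\E|\mathcal E|\cdot M^d\,\E|\phi\cap Q|^2\big)^{1/2}=O(M^{d-1/2}).
\]
Tile $\R^d$ by translates of $W$, and define $m_x$ using the tile containing $x$. If $x$ and $y$ lie in different tiles, then
\[
\big|\E[Z_xZ_y\mid\phi_n,G_n]\big|\le\E\big[|m_x|\;\big|\;\phi_n,G_n\big].
\]
The expected number of pairs in a common tile is $O(n)$ for fixed $M$. So the right side of \eqref{eq:pair}, divided by $n^2$, has upper limit $O(M^{-1/2})$. Since $M$ is arbitrary, weak recovery is not solvable. \qed

\section{Related Work}\label{sec:related}

The model and the bounds $0<\lambda_c<\infty$ appear in \cite{ABS}, which extends a conference paper of Sankararaman and Baccelli. The exact-recovery conjecture of \cite{ABS} was settled by Gaudio, Niu and Wei \cite{GNW}, and Gaudio and Jin \cite{GJ} treated distance-dependent edge probabilities. Those results concern logarithmic degrees. A weight-dependent variant of the model is considered in \cite{BL}. For weak recovery with general connection functions, we know of no earlier improvement of the upper bound in \cite{ABS}.

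The closest lower bounds come from the information-percolation method of Polyanskiy and Wu \cite{PW} and of Abbe and Boix-Adser\`a \cite{AB}. The lower bounds in parts 1--3 of Corollary \ref{cor:main} are consequences of \cite{PW}. The main theorem of \cite{AB} requires symmetric channels, and \cite{PW} observes that its own bound misses the Kesten--Stigum constant even for the SBM. Neither gives Theorem \ref{thm:lower}.

On lattices, Abbe, Massouli\'e, Montanari, Sly and Srivastava \cite{AMMSS} achieved synchronization at small noise. They used path averaging and a multiscale scheme, and our Step 4 is a variant of the latter. El Alaoui and Montanari \cite{EM} showed that local algorithms are nearly optimal on amenable graphs when a small fraction of the labels is revealed. El Alaoui \cite{EA} proposed synchronizing block estimates, as we do. His analysis uses side information and an unproved regularity assumption. Theorem \ref{thm:upper} needs neither, but reaches the threshold only asymptotically.

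Several other ingredients are borrowed. Weighted path counts reach the SBM threshold in \cite{Mas,MNS18,HS}, and our seeds are inspired by the rounding and cross-validation of Hopkins and Steurer \cite{HS}. Bridges are a classical tool for self-avoiding walks \cite{HW}. The comparison with a forest follows Mossel, Neeman and Sly \cite{MNS15}, and the underlying bound for trees is due to Evans, Kenyon, Peres and Schulman \cite{EKPS}. Section \ref{sec:coupling} is a block version of the disagreement percolation of van den Berg and Maes \cite{BM}, with cells ordered as in \cite{OP,BK}. For ordinary percolation, the analogous spread-out and high-dimensional limits are due to Penrose \cite{Pen} and to Meester, Penrose and Sarkar \cite{MPS}.

\section{Conclusions and Open Problems}

The quantity $\lambda K$ determines the weak-recovery threshold up to an absolute constant, and determines it asymptotically in the limits of Corollary \ref{cor:main}. Any gap between the statistical and computational thresholds is bounded by the same factors. Several questions remain.

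\medskip
\emph{1) Fixed connection functions.} We do not determine $\lambda_c$ exactly for a fixed model. Is there an efficient algorithm for every $\lambda>\lambda_c$? Does $\lambda_c$ equal the threshold for information flow from infinity, as asked in \cite{ABS}?

\medskip
\emph{2) A universal lower bound.} Is $\lambda_cK\ge1$ for all connection functions? Our proof of Theorem \ref{thm:lower} uses both bounded range and large $N$.

\medskip
\emph{3) Rates and overlap.} The exponent $c$ and the overlap given by our proof are very small. What is the best exponent, and does the optimal overlap converge to its value on the tree in the spread-out limit?

\appendix

\section{Proof of Lemma \ref{lem:range}}

Let $X$ have density $\kappa/K$, and choose $R_0$ with $\Prb[|X|>R_0]\le\epsilon/8$. Let $R$ maximize the continuous function
\[
r\longmapsto\Prb[|X|\le r]+\frac{\epsilon}{8\log(e+V(r))}
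\]
on $[0,R_0]$. Comparison with $r=R_0$ gives $\Prb[|X|\le R]\ge1-\epsilon/4$. Hence $\mu\ge(1+\epsilon)(1-\epsilon/4)\ge1+\epsilon/2$ and $p\le4\kappa/(3K)$. The latter gives the bound on $\Delta_\lambda$.

For $2\le v\le V/2$, comparison with the radius at which $V(r)=v$ gives
\[
\int_{V(|x|)>v}p\ge\frac\epsilon8\Big(\frac1{\log(e+v)}-\frac1{\log(e+2v)}\Big)\ge\frac{c\epsilon}{\log^2v}.
\]
Finally, $\kappa\le1$ implies $\lambda\nu_dR^d\ge\mu\ge1$. So $V\ge(3/2)^{d/2}$ and $V^6\ge\lambda\nu_d(3R)^d$. The last quantity is at least $1/\Delta_\lambda$, because $p*p*p$ is a probability density on the ball of radius $3R$. \qed

\section{Proof of Lemma \ref{lem:hinge}}

A coordinate $\chi$ of a uniform unit vector has density $c_d(1-\chi^2)^{(d-3)/2}$, where $c_d\le\sqrt d$. This is also the density of the cosine between two independent steps.

(a) A step of length at least $R/2$ raises the height by more than $s$ with probability at least $\frac12-C\sqrt d\,s/R\ge\frac14$. This gives the bound for caps.

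The probability that $|\chi|\le1/4$ is smallest when $d=2$, where it exceeds $0.16$. Two steps at angle $\vartheta$ both raise the height with probability $(\pi-\vartheta)/(2\pi)$, which exceeds $0.209$ when $|\cos\vartheta|\le1/4$. So the event defining a hinge has probability at least $1/30$.

By Sparre Andersen's theorem, a walk with $k$ symmetric continuous increments stays above its starting point with probability $\binom{2k}k4^{-k}\ge1/(2\sqrt k)$. By reversal, its endpoint is its maximum with the same probability. Both events are increasing in the increments. By Harris's inequality, a bridge has probability at least $1/(4k)$. This gives $\Lambda=120m$.

(b) The event defining a hinge depends only on the directions, which are independent of the lengths $r_1,r_2$. Given the lengths, the sum $y$ of two unconditioned steps satisfies $|y|^2=r_1^2+r_2^2+2r_1r_2\chi$, and so has density
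\[
g(y)=\frac{c_d(1-\chi^2)^{(d-3)/2}}{d\,\nu_d\,r_1r_2\,|y|^{d-2}} .
\]
If $r_1,r_2>r$ and $|\chi|\le1/4$, then $|y|^2\ge\frac32r^2$ and $g(y)\le C\lambda/V(r)$. The conditioning multiplies this by at most $30$.

(c) With probability $w^2$, both lengths lie in $[R/2,R]$. Fix such lengths, and write $y=(y_1,y_\perp)$. If $|\chi|\le1/4$, then $\frac38R^2\le|y|^2\le\frac52R^2$. Given $y$, the two steps are $ty+r'\omega$ and $(1-t)y-r'\omega$, where $t\in[\frac1{20},\frac{19}{20}]$, $r'\le R$, and $\omega$ is a uniform unit vector orthogonal to $y$. Both raise the height if $R|\omega_1|<y_1/20$. Since $\E\omega_1^2=|y_\perp|^2/((d-1)|y|^2)$, Chebyshev's inequality shows that the displacement of the hinge has density at least $g/2$ on
\[
\Omega'=\{|\chi|\le\tfrac14,\ y_1\ge50|y_\perp|/\sqrt{d-1}\}.
\]
Define $\Omega\subset\Omega'$ in the same way, with $\frac18$ and $100$ in place of $\frac14$ and $50$. Under $g$, the variable $\sqrt{d-1}\,y_1/|y_\perp|$ is independent of $\chi$ and has Student's distribution with $d-1$ degrees of freedom. Hence $\int_\Omega g\ge c$, uniformly in $d$.

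On $\Omega$ we have $y_1\ge cR/\sqrt d$, and on $\{|\chi|\le\frac14\}$ we have $|\nabla\log g|\le Cd/R$. So for $c_1$ small, $y\in\Omega$ and $\|y'-y\|_\infty\le s$ imply $y'\in\Omega'$ and $g(y')\ge g(y)/2$. The density of the displacement of the hinge is therefore at least $\frac14(g\mathbf 1_\Omega)*U$. Average over the lengths and convolve with the rest of the period. \qed

\section{Proof of Lemma \ref{lem:spread}}

(a) Let $2\le j\le L$ and $v=j^{600}$, so that $v\le V/2$ by \eqref{eq:const}. Condition on the step lengths in $j$ hinges. By Lemma \ref{lem:range}, except with probability $\exp(-c\epsilon^2j/\log^4j)$, some hinge has $V(r_1),V(r_2)>v$. Use Lemma \ref{lem:hinge}(b) on this event, and $p\le\lambda$ on its complement. This gives
\[
\|p*\psi^{*j}\|_\infty/\lambda\le Cj^{-600}+\exp(-c\epsilon^2\sqrt j).
\]
The $\beta$th powers of these bounds sum to at most $C\epsilon^{-4}$. Each $j\ge0$ corresponds to at most $3m$ values of $k$, and the claim follows.

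(b) By Lemma \ref{lem:hinge}(c), the displacement of $j$ periods can be written as $X'+U_1+\dots+U_\nu$. Here $\nu$ is $\mathrm{Binomial}(j,\alpha)$, and the $U_i$ are i.i.d.\ with density $U$, independent of $(X',\nu)$. The coordinates of the $U_i$ are independent. By the one-dimensional local limit theorem, their sum has density at most $(C/(s\sqrt\nu))^d$.

If $k\ge T/P^3$, then $j\ge L/(2P^3)$. Moreover, $\nu\ge\alpha j/2$ except with probability $e^{-\alpha j/8}\le1/h$. Using $p\le\lambda$ on the exceptional event, we get $\delta(k)\le P^{O(d)}/(\lambda S^d)+1/h\le\Xi/h$.

(c) Write the displacement $X$ of the reference path in the same form, with $j=L$ and the caps included in $X'$. The $U_i$ are centered, so
\[
\E|X'-\E X|^2\le\E|X-\E X|^2\le(L+2)m^2R^2 .
\]
With probability at least $1/2$, we thus have both $\nu\ge\alpha L/2$ and $|X'-\E X|\le3mR\sqrt L$. This ball is covered by $P^{O(d)}$ cubes of side $S$. For one of them, with center $u$, the event that $X'$ lies in it and $\nu\ge\alpha L/2$ has probability at least $P^{-O(d)}$.

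For $\alpha L/2\le\nu\le L$, the local limit theorem bounds the density of $U_1+\dots+U_\nu$ below by $(c/(s\sqrt L))^d$ on $[-4S,4S]^d$. So on $u+[-3S,3S]^d$, the density of $X$ is at least
\[
P^{-O(d)}S^{-d}\ge\lambda/(\Xi h)\ge\lambda e^{-2P^2}.
\]
The bounds on $u$ follow because $|X|\le TR$ and $\E X$ is parallel to $e_1$.

It remains to pass from $\rho$ to $\rho^\circ$. In each of the last $d-1$ coordinates, the displacements of the pieces are independent, symmetric and bounded by $mR$. A path that violates the constraint in $\rho^\circ$ has such a coordinate exceeding $P^2mR\sqrt{L+1}$ in absolute value at the end of one of its first $L+1$ pieces. By Hoeffding's inequality, this has probability at most $2d(L+1)e^{-P^4/2}$. The last cap is independent of this event and has density at most $4\lambda/w$. So these paths contribute at most $8\lambda d(L+1)e^{-P^4/2}/w\le\frac12\lambda e^{-2P^2}$ to the density of $X$. This proves the lower bound on $q$. \qed

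\end{document}
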